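\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\mv}[2]{#1{\to}#2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}

\title{Untangling Curves on Surfaces in Quadratically Many Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collection of closed curves on a surface is \emph{tight} if no homotopic collection has fewer crossings. We prove that every collection with $n$ crossings, on every compact surface, can be tightened by $O(n^2)$ homotopy moves, none of which increases the number of crossings. The constant does not depend on the surface, which may be non-orientable and may have boundary. This proves a conjecture of Chang and Erickson, and it extends their $\Theta(n^{3/2})$ theorem for the plane to an optimal $\Theta(n^2)$ bound on every surface other than the sphere, the disk, and the projective plane. The best previous general bounds were at least cubic and applied only to orientable surfaces.
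\end{abstract}

\section{Introduction}

Homotopic generic curves on a surface differ by a finite sequence of \emph{homotopy moves}. These are the following three operations and their inverses.
\begin{itemize}\itemsep0pt
\item $\mv10$: Contract a disk face with one side.
\item $\mv20$: Pull apart the sides of a disk face with two sides.
\item $\mv33$: Pass one side of a triangular face across the opposite vertex.
\end{itemize}
The three listed moves never add crossings, and are called \emph{monotonic}. We determine how many moves are needed, in the worst case, to reach the smallest possible number of crossings.

\subsection{Past Results}

Steinitz's bigon argument~\cite{St} untangles a planar curve with $n$ crossings in $O(n^2)$ monotonic moves. Chang and Erickson~\cite{CE} showed that the true answer in the plane is $\Theta(n^{3/2})$. Aranguri, Chang, and Fridman~\cite{ACF} later achieved that bound with monotonic moves.

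On other surfaces, removing bigons is not enough~\cite{HS85}. Hass and Scott~\cite{HS94} and de Graaf and Schrijver~\cite{GS} proved that finitely many monotonic moves suffice. Chang and Erickson proved an $\Omega(n^2)$ lower bound on the torus, and they ended their paper with the conjecture that $O(n^2)$ moves suffice for all multicurves on all surfaces.

Chang et al.~\cite{C+} proved that $\Omega(n^2)$ moves are needed to simplify certain contractible curves in the annulus. They also showed that $O(n^4)$ moves, not necessarily monotonic, tighten a single curve on an orientable surface. The best bounds for multicurves are due to Chang and de Mesmay~\cite{CM}. On an orientable surface with genus $g$ and $b$ boundary components, they use $O((g+b)n^3)$ monotonic moves if $b>0$, and $O(n^5\log^3 g/g^2+gn^3)$ monotonic moves if $b=0$ and $g\ge2$. Their theorem covers neither the torus nor non-orientable surfaces. A tight representative can be computed much faster~\cite{D}, but that algorithm does not produce a sequence of moves.

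\subsection{New Results}

We prove the conjecture, and we use only monotonic moves.

\begin{theorem}\label{T:main}
There is an absolute constant $C$ such that every multicurve with $n$ vertices on every compact surface can be tightened by at most $Cn^2$ monotonic homotopy moves.
\end{theorem}

As in~\cite{CM}, a crossing-free curve that bounds an empty disk may be erased for free. Some such convention is necessary, because $k$ of these circles can force $\Omega(nk)$ moves~\cite{CE}. The convention plays no role for a single curve.

\begin{corollary}
On every compact surface other than the sphere, the disk, and the projective plane, tightening a closed curve or multicurve with $n$ vertices takes $\Theta(n^2)$ homotopy moves in the worst case, with or without monotonicity.
\end{corollary}

\begin{proof}
Draw the contractible curves of~\cite{C+} in an essential annulus. A simplifying homotopy lifts to the corresponding annular cover, where each move becomes a move or an isotopy.
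\end{proof}

Section~\ref{S:tools} collects local tools. Section~\ref{S:bd} handles surfaces with boundary and contains the main idea. We move the whole multicurve along a \emph{single} linear homotopy, toward a target whose coordinates decay geometrically. Crossings then either stand still or travel at unit speed, so each relevant triple of strands takes part in few moves. Sections~\ref{S:closed} and~\ref{S:flat} reduce closed surfaces to this case, by finding punctures that do not change the optimum. The torus and the Klein bottle need the most work.

Several ingredients have earlier sources. The plan of first approaching geodesics and then simplifying braids is due to de Graaf and Schrijver~\cite{GS}. Harmless punctures are used in~\cite{CM,D}. Ordering strands by where they diverge goes back to Birman and Series~\cite{BS} and Cohen and Lustig~\cite{CL}, and is related to the pipe expansions of~\cite{FT,CM}. Our band sweep is a geometric form of an argument of Geck and Pfeiffer~\cite{GP}. Section~\ref{S:closed} imitates Thurston's spun triangulations. Section~\ref{S:flat} uses a systolic argument in the style of Albertson and Hutchinson~\cite{AH} and a variant of Birkhoff's curve shortening~\cite{B}.

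\subsection{Definitions}

Surfaces are compact and connected. A \emph{multicurve} $\gamma$ on a surface $\Sigma$ is a finite collection of closed curves, its \emph{constituents}, meeting only in transverse double points, its \emph{vertices}. It is \emph{tight} if no homotopic multicurve has fewer vertices. By de Graaf and Schrijver~\cite{GS}, any two constituents of a tight multicurve cross as few times as their homotopy classes allow. A \emph{lift} is a full lift of a constituent to the universal cover.

From now on, \emph{move} means monotonic move, and isotopies are free. A move never increases the number of crossings between two given constituents, or between two given lifts. We sometimes add auxiliary curves to $\gamma$. Each move on the larger multicurve is then a move or an isotopy on $\gamma$.

To \emph{puncture} $\Sigma$ is to remove a small open disk that misses $\gamma$. A set $P$ of punctures is \emph{safe} if $\gamma$ is homotopic in $\Sigma-P$ to a multicurve that is tight in $\Sigma$. In that case, tightening $\gamma$ in $\Sigma-P$ also tightens it in $\Sigma$.

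\section{Local Tools}\label{S:tools}

\subsection{Tangles}

A \emph{tangle} is the restriction of a multicurve to a disk. It is \emph{tight} if its strands are simple boundary-to-boundary paths, any two of which cross at most once. We use the following consequence of arguments of Steinitz and Ringel; see~\cite[Sections 2 and 3]{CM}.

\begin{lemma}\label{L:disk}
Let $\Theta$ be a tangle with $m$ vertices. If $\Theta$ is not tight, then $O(m)$ moves remove a vertex or expose an erasable circle. Moreover, $O(m^2)$ moves transform $\Theta$ into any tight tangle whose strands have the same endpoints.
\end{lemma}

Call $\gamma$ \emph{reduced} if its tangle in every embedded disk is tight. By Lemma~\ref{L:disk}, $O(n^2)$ moves make $\gamma$ reduced. Any crossing-free constituents are then noncontractible. They cannot lie in a disk face of the other constituents, so they obstruct no move, and we set them aside. \emph{Thus we may always assume that $\gamma$ has $O(n)$ edges and $O(n)$ constituents.}

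\begin{lemma}\label{L:arcs}
Let $\gamma$ be a reduced collection of closed curves and arcs on a surface that is cut into disks, called \emph{tiles}, by a set $E$ of disjoint arcs. We can isotope $E$, fixing its endpoints and adding no crossings to any of its arcs, so that no strand in a tile has both ends on the same side coming from $E$.
\end{lemma}

\begin{proof}
Such a strand $\alpha$ cuts off an interval of that side. Since the tangle is tight, every strand that crosses $\alpha$ has an endpoint in this interval. Rerouting the arc along $\alpha$ therefore removes at least two crossings. Repeat.
\end{proof}

In the universal cover, the lifted tiles and arcs are the nodes and edges of a \emph{dual tree}. After Lemma~\ref{L:arcs}, every lift follows a path without backtracking in this tree. In particular, no closed constituent is contractible.

\subsection{Moving Chords}\label{SS:chords}

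We often draw $\gamma$ with straight chords in convex cells, and slide the chord endpoints along the sides of the cells at constant speeds. After an arbitrarily small perturbation of the initial positions, only two kinds of events occur before the final time, since all other degeneracies have codimension at least two.

In a \emph{triple point}, three chords in one cell become concurrent; this is a $\mv33$ move. Concurrency is the vanishing of a nonzero polynomial in time of degree at most six, so three given chords form at most six triple points.

In a \emph{swap}, two endpoints on one side exchange order. A swap is an isotopy that carries a crossing across the side, or a $\mv20$ move, or its inverse $\mv02$. We will always check that the last case does not occur.

\subsection{Bands}

A \emph{band} is an immersed annulus or M\"obius band, fibered by segments that cross it from side to side. Inside a band, $\gamma$ consists of \emph{strands}, which are transverse to the fibers, and \emph{transversals}, which are fibers. A crossing of two strands is a \emph{braid vertex}. Bands may cross themselves and each other, but only in small squares without braid vertices, where the strands of each are transversals of the other. A \emph{lap} is one trip around a band. A piece of a strand that runs along a fiber is understood to be slightly tilted.

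\begin{lemma}\label{L:sweep}
Let $\alpha$ be a strand that starts at a point $z$ on the boundary of a band, makes at most $p$ laps, and ends at a boundary point $z'$. Suppose all other strands are closed. Then $O(n(p+1))$ moves replace $\alpha$ by a path that runs from $z$ along the boundary, spiraling inward, and then follows the fiber of $z'$ to $z'$. The spiral lies outside a narrower band containing the other strands.
\end{lemma}

\begin{proof}
We sweep along $\alpha$. The swept part is laid along the boundary, and the band is narrowed to exclude it. The laid part is joined to the unswept part by a \emph{connector}, which is a segment of a fiber running from the boundary to a \emph{tip} on $\alpha$. As the connector advances, it meets four kinds of obstacles.
\begin{itemize}\itemsep0pt
\item A braid vertex not at the tip. The connector crosses both or neither of its strands, so at most one $\mv33$ move is needed.
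\item A braid vertex at the tip. If the connector already crosses the other strand, a $\mv20$ move cancels both crossings. Otherwise, an isotopy transfers the crossing to the connector.
\item A transversal. We use one $\mv33$ move for each strand that the connector crosses.
\item The end $z'$, on the connector's side of the band, before the sweep is over. The last piece of $\alpha$ now crosses the laid part instead of the connector. This is an isotopy.
\end{itemize}
Each lap charges $O(1)$ moves to each vertex of $\gamma$.
\end{proof}

If we puncture a M\"obius band on its core, its fundamental group becomes free on two one-sided loops $c_1,c_2$, which pass on opposite sides of the puncture.

\begin{lemma}\label{L:braids}
Suppose every constituent of $\gamma$ is a closed strand of some band. After $O(n^2)$ moves, the following hold within each band.
\begin{enumerate}\itemsep0pt
\item[(a)] In an annulus, the constituents are disjoint, and one with $p$ laps has $p-1$ self-crossings.
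\item[(b)] In a M\"obius band whose constituents all make one lap, each is simple and any two cross once.
\item[(c)] In any M\"obius band, punctured at a prescribed generic point of its core, a constituent with $p$ laps represents the alternating word $c_1c_2c_1\cdots$ of length $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a forward direction and a short piece $R$ of the band, away from the prescribed point, with a designated top side. Take the top strand in $R$ and cut its constituent there. Regard the result as a path with both ends on the boundary, and apply Lemma~\ref{L:sweep}. Repeat in the narrower band until it is empty, and take the core to be the center of this empty band.

If a constituent is two-sided, its last fiber segment crosses only its own spiral. If it is one-sided, that segment also crosses the narrower band, inside $R$, and becomes a transversal. This gives (a) and (b). In a M\"obius band, each spiral passes the puncture alternately on its two sides, always starting on the same side, and the core is crossed only in $R$. This gives (c).

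A constituent with $p$ laps permutes its $p$ strands cyclically, so it has at least $p/2-1$ self-crossings. Hence there are $O(n)$ laps in total.
\end{proof}

\section{Surfaces with Boundary}\label{S:bd}

\subsection{Hexagons}

A \emph{hexagon decomposition} is a set of disjoint arcs that cuts $\Sigma$ into hexagons, whose sides lie alternately on arcs and on $\partial\Sigma$.

\begin{lemma}\label{L:hex}
If $\Sigma$ has boundary and $\chi(\Sigma)<0$, then $\Sigma$ has a hexagon decomposition in which each arc crosses $\gamma$ only $O(n)$ times.
\end{lemma}

\begin{proof}
Take a fine triangulation transverse to $\gamma$, with three properties: each edge crosses $\gamma$ at most twice, the vertices in each face of $\gamma$ are connected within that face, and adjacent faces are joined by an edge with one crossing. Weight each edge by its number of crossings, and take a shortest-path forest rooted at $\partial\Sigma$. Every path to a root has $O(n)$ crossings.

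Extend each interior non-forest edge along its two forest paths to $\partial\Sigma$. After a perturbation, these arcs are disjoint, and they cut $\Sigma$ into disks with at most three arc sides each. Their dual graph is a spine of $\Sigma$. Delete arcs so as to prune its leaves and suppress its nodes of degree two. Since $\chi(\Sigma)<0$, a trivalent graph remains.
\end{proof}

Reduce $\gamma$ and apply Lemmas~\ref{L:hex} and~\ref{L:arcs}. Then replace each arc by two parallel copies with a rectangular tile between them. Model the tiles as convex polygons, with a coordinate in $(-1,1)$ on each arc. Use Lemma~\ref{L:disk} to turn all strands into straight chords. All this takes $O(n^2)$ moves, and each tile contains $O(n)$ chords.

Each lift follows a bi-infinite path in the dual tree, alternating between hexagons and rectangles. Two lifts are \emph{parallel} if they follow the same path. Suppose two non-parallel lifts $a$ and $b$ share a tile. By periodicity, their common tiles form a finite path $v_0,\dots,v_k$. Its \emph{ends} $v_0$ and $v_k$ are hexagons, so $k$ is even and positive.

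Let $e_i$ be the arc between $v_{i-1}$ and $v_i$, and let $\sigma_i=\pm1$ record whether $a$ is to the left or the right of $b$ on $e_i$. Let $\sigma_0$ be the value of $\sigma_1$ for which the two chords in $v_0$ would be disjoint, and define $\sigma_{k+1}$ similarly from $v_k$. Then
\begin{equation}\label{E:cross}
\text{$a$ and $b$ cross in $v_i$ if and only if $\sigma_i\ne\sigma_{i+1}$}\qquad(0\le i\le k).
\end{equation}

\subsection{One Linear Homotopy}

Let $z$ be a point where $\gamma$ crosses an arc, and let $y(z)$ be its coordinate. Follow a lift away from $z$ in both directions. For each $j\ge1$, exactly one of the two $j$th tiles is a hexagon. Set $s_j(z)=+1$ if the lift turns in that hexagon toward the side that contains the positive end of the arc through $z$, and set $s_j(z)=-1$ otherwise. For a small $\e>0$, define
\[
h(z)=\sum_{j\ge1}s_j(z)\,\e^j,
\qquad
y_t(z)=\frac{y(z)+\e^{-t}h(z)}{1+\e^{-t}} .
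\]
As the time $t$ runs from $-\infty$ to $\infty$, the vector $y_t$ traces the line segment from $y$ to $h$, so Section~\ref{SS:chords} applies. Parallel lifts have equal values of $h$, so they never swap.

Now consider non-parallel lifts on the arc $e_i$, and put $d_i=\min\{i,k+1-i\}$. Their sequences $(s_j)$ first differ at $j=d_i$, which corresponds to the nearer end of their common path. So their values of $h$ differ by $(2+O(\e))\e^{d_i}$, in the direction that makes their chords in that end disjoint. For small enough $\e$, we obtain:
\begin{quote}
$(*)$ The sign $\sigma_i$ changes at most once, at a time within $1/4$ of $d_i$. Its final value is $\sigma_0$ if $i\le k/2$, and $\sigma_{k+1}$ otherwise.
\end{quote}
We perturb $h$ slightly, keeping it equal on parallel lifts. This preserves $(*)$ and makes the limit a generic multicurve $\gamma_\infty$, whose constituents are traversed with multiplicities.

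\begin{lemma}\label{L:flow}
This homotopy consists of $O(n^2)$ monotonic moves.
\end{lemma}

\begin{proof}
By $(*)$, whenever $\sigma_i$ changes, its neighbor toward the nearer end already has the new value. By~\eqref{E:cross}, no swap is a $\mv02$ move. So there are at most $n/2$ moves of type $\mv20$, and lifts that are initially disjoint stay disjoint. It remains to count triple points, which we do up to deck transformations.

Consider a pair of lifts that initially cross. Call a tile an \emph{anchor} of the pair if it contains one of their initial crossings, or if the pair is non-parallel and the tile is $v_0$, $v_{k/2}$, or $v_k$. There are $O(n)$ choices of a pair and an anchor, and $O(n)$ choices of a third chord in that anchor. So $O(n^2)$ triple points occur in an anchor of one of their three pairs.

Consider any other triple point, at time $t$ in a tile $v$. Parallel lifts cross only in their anchors, so no two of the three lifts are parallel. Suppose $v=v_i$ for one of the pairs, say with $0<i<k/2$. The signs $\sigma_i$ and $\sigma_{i+1}$ agree initially, and both end up equal to $\sigma_0$. By $(*)$, they can differ only when $i-\frac14\le t\le i+\frac54$. Thus, for all three pairs, the distance from $v$ to the nearer end lies in $[t-\frac54,\,t+\frac14]$. All ends are hexagons, so these three distances have the same parity. Hence they are equal.

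The three lifts pass through $v$ by the same two arcs. If the three nearer ends lay in the same direction from $v$, they would be a single hexagon, in which the lifts take three different exits. But there are only two exits. So two of these ends lie in opposite directions, and $v$ is their midpoint. The three pairs have six ends in all, so each triple of lifts forms $O(1)$ triple points of this kind.

Finally, the tiles common to all three lifts form a finite path, whose first tile is an end for one of the pairs. The triple is therefore determined by a crossing pair, one of its two ends, and a third chord in that tile. There are $O(n^2)$ such choices.
\end{proof}

\subsection{Main Algorithm}

\begin{theorem}\label{T:bd}
On any surface with boundary, $\gamma$ can be tightened by $O(n^2)$ moves.
\end{theorem}

\begin{proof}
Punctures next to the boundary are safe, so we may assume $\chi(\Sigma)<0$. Run the homotopy until $t$ is very large. Then $\gamma$ lies in thin bands around the constituents of $\gamma_\infty$, and the braid vertices are exactly the crossings between parallel lifts. Apply Lemma~\ref{L:braids}. We call this entire procedure a \emph{pass}. It takes $O(n^2)$ moves.

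Suppose first that every constituent in a M\"obius band makes just one lap. We claim that $\gamma$ is now tight. By $(*)$ and~\eqref{E:cross}, two non-parallel lifts cross at most once, and only if $\sigma_0\ne\sigma_{k+1}$. In that case their ends at infinity interleave, so the corresponding lifts cross in every homotopic multicurve. Distinct orbits of such pairs give distinct vertices.

The other vertices are crossings between parallel lifts. The constituents in a band with core $c$ lift to closed curves in the cover associated with $\langle c\rangle$, which is an annulus or a M\"obius band. In an annulus, a curve with winding number $p$ has at least $p-1$ self-crossings. In a M\"obius band, any two one-sided curves cross. By Lemma~\ref{L:braids}(a,b), none of these vertices can be avoided either, which proves the claim.

In general, let $P$ consist of one puncture on the core of each M\"obius band. Let $\gamma^*$ be a tight multicurve homotopic to $\gamma$. Apply a pass to $\gamma^*$, with the same arcs and the same target $h$. The result is still tight, and by Lemma~\ref{L:braids}(c) it is homotopic to $\gamma$ in $\Sigma-P$. So $P$ is safe.

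Next, no constituent of $\gamma$ is homotopic in $\Sigma-P$ to $u^j$, with $u$ one-sided and $j\ge2$. Indeed, such a constituent would lie in a M\"obius band with some core $c$, and $u$ would belong to $\langle c\rangle$ in $\pi_1(\Sigma)$. Lift the homotopy to the cover of $\Sigma$ associated with $\langle c\rangle$, and keep only the puncture on the lifted band. There the constituent is $(c_1c_2)^r$, whose roots are all two-sided, or $(c_1c_2)^rc_1$, which is not a proper power. This is a contradiction.

So in a second pass, carried out in $\Sigma-P$, every constituent in a M\"obius band makes one lap. By the claim, this pass tightens $\gamma$.
\end{proof}

\section{Closed Surfaces}\label{S:closed}

\subsection{Negative Euler Characteristic}

Let $\Sigma$ be closed, with $\chi(\Sigma)<0$. Let $\gamma$ be reduced, and fix a reduced tight multicurve $\gamma^*$ homotopic to it. We will find safe punctures by putting $\gamma$ and $\gamma^*$ into the same normal form.

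\begin{lemma}\label{L:delta}
There is a non-separating two-sided simple closed curve $\delta$ such that no constituent is homotopic to a nonzero power of $\delta$ and, after isotopies of $\gamma$ and $\gamma^*$, no lift of either crosses a lift of $\delta$ twice.
\end{lemma}

\begin{proof}
Consider any path that follows a constituent $c$ of $\gamma$ or $\gamma^*$, possibly for several periods, and ends where it starts. Its class in $H_1(\Sigma;\R)$ has the form $\pm u+j[c]$, where $u$ is zero or is the class of one of the two loops at a self-crossing of $c$. These classes lie on finitely many lines, which include the lines $\R[c]$.

The surface $\Sigma$ contains a one-holed torus. The simple closed curves in this torus represent all primitive vectors of a rank-two lattice in $H_1(\Sigma;\R)$. So we can choose $\delta$ among them with $\pm[\delta]$ on none of our lines.

Isotope $\gamma$ to cross $\delta$ as few times as possible, and let $\Sigma'$ be $\Sigma$ cut along $\delta$. Suppose some lift crosses a lift $\tilde\delta$ twice. An innermost such subpath gives a strand $\alpha$ in $\Sigma'$ with a lift $\tilde\alpha$ that has both ends on one lift of $\delta$, which we again call $\tilde\delta$. Let $D$ generate the stabilizer of $\tilde\delta$. The paths $\tilde\alpha$ and $D\tilde\alpha$ are disjoint, since otherwise $\alpha$ would contain a closed subpath in the class $\pm[\delta]$. So the ends of $\tilde\alpha$ are less than one period apart, and $\alpha$ is homotopic to a simple arc $J\subset\partial\Sigma'$.

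Apply Lemma~\ref{L:arcs} in $\Sigma'$, using arcs whose endpoints avoid $J$. Then $\alpha$ lies in a single tile. So $\alpha$ and $J$ bound a disk, and every strand that crosses $\alpha$ ends on $J$. Rerouting $\delta$ along $\alpha$ removes crossings, a contradiction. The same argument applies to $\gamma^*$.
\end{proof}

It follows that corresponding lifts of $\gamma$ and $\gamma^*$ cross the same sequence of lifts of $\delta$. If this sequence is empty, they lie in the same complementary region, because they are not powers of $\delta$.

\begin{theorem}\label{T:hyp}
On any closed surface with $\chi(\Sigma)<0$, $\gamma$ can be tightened by $O(n^2)$ moves.
\end{theorem}

\begin{proof}
Orient the two boundary circles of $\Sigma'$, and take any hexagon decomposition of $\Sigma'$, with dual tree $T$. For each boundary line $\lambda$ of the universal cover of $\Sigma'$, the arcs that end on $\lambda$ form a bi-infinite path $T_\lambda$ in $T$. Let $\xi(\lambda)$ be its forward end. Two such paths share at most one edge, so these ends are distinct.

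Every strand of $\gamma$ or $\gamma^*$ that meets $\partial\Sigma'$ lifts to a path between two distinct lines $\lambda$ and $\lambda'$. Twist the arcs $N$ times around both boundary circles, in the directions that shift the hexagons containing the strand's endpoints $N$ periods toward $\xi(\lambda)$ and $\xi(\lambda')$. Then apply Lemma~\ref{L:arcs} to $\gamma$ and to $\gamma^*$, isotoping the curves rather than the arcs. If $N$ is large, each such strand follows a subpath of the line in $T$ from $\xi(\lambda)$ to $\xi(\lambda')$. It starts by running backward along $T_\lambda$, and it ends by running forward along $T_{\lambda'}$.

In each hexagon, mark the backward endpoints of the three boundary sides. Every strand in the hexagon joins two arc sides, or joins a boundary side to the arc side at its backward end. In both cases, it cuts off exactly one mark. So we may view the hexagon as a triangle whose corners are the marks, and in which each strand cuts off one corner.

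We redraw this tangle as follows. Near each side of the triangle, separate the strands heading for its two corners, keeping the order within each group. Then, near each corner, permute the strands that cut off that corner as required. The new tangle is tight. It has a central face, which every strand separates from the corner that it cuts off. By Lemma~\ref{L:disk}, redrawing $\gamma$ in all hexagons takes $O(n^2)$ moves. Redraw $\gamma^*$ in the same way; it stays tight. Let $P$ contain one puncture in each central face, at the same point for both multicurves.

In $\Sigma'-P$, with endpoints allowed to slide along the boundary, the homotopy class of a strand now depends only on $\lambda$ and $\lambda'$. Indeed, it follows the line from $\xi(\lambda)$ to $\xi(\lambda')$, and in each hexagon it passes between the puncture and the boundary side that it runs along. Lengthening the subpath at either end merely slides an endpoint along $\lambda$ or $\lambda'$. Likewise, the class in $\Sigma'-P$ of a closed strand depends only on its class in $\Sigma'$.

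Corresponding lifts cross the same lifts of $\delta$, so $\gamma$ and $\gamma^*$ are homotopic in $\Sigma-P$. Thus $P$ is safe, and Theorem~\ref{T:bd} finishes the proof.
\end{proof}

\subsection{Positive Euler Characteristic}

On the sphere, any puncture is safe. On the projective plane, reduce $\gamma$ and cut along a one-sided simple curve $\delta$ that crosses $\gamma$ as few times as possible. We obtain a tight tangle in a disk. A strand whose endpoints are not antipodal cuts off less than half of the boundary, and rerouting $\delta$ along it would remove crossings. So every strand closes up into a simple one-sided curve, and any two of these cross once. Hence $\gamma$ is already tight.

\section{The Torus and the Klein Bottle}\label{S:flat}

\subsection{Frames}

Write $\Sigma=\R^2/\Gamma$, where $\Gamma$ is generated by $(x,y)\mapsto(x+1,y)$ together with one of the following:
\begin{itemize}\itemsep0pt
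\item[(T)] $(x,y)\mapsto(x,y+1)$;
\item[(K)] $(x,y)\mapsto(-x,y+1)$;
\item[(M)] both $(x,y)\mapsto(x+\frac12,-y)$ and $(x,y)\mapsto(x+\frac12,2-y)$.
\end{itemize}
The \emph{base} is the image of the lines $y\in\Z$. The \emph{rib} is the image of the line $x=\frac14$. Cutting along the base leaves the annulus $A=(\R/\Z)\times[0,1]$.

Model (T) is the torus. Models (K) and (M) are both the Klein bottle, which contains a non-separating two-sided curve $\delta$, and a curve $\mu$ that crosses $\delta$ twice and bounds two M\"obius bands. In (K), the base is $\delta$ and the rib is $\mu$. In (M), the base consists of the cores of the two M\"obius bands, and the rib is $\delta$.

\begin{lemma}\label{L:frame}
On the torus, there are simple closed curves that cross each other once and cross $\gamma$ exactly $X$ and $Y$ times, where $X$, $XY$, and $Y^2$ are $O(n)$. On the Klein bottle, we can choose $\delta$ and $\mu$ as above, crossing $\gamma$ exactly $d$ and $m$ times, where $d$, $m$, and $dm$ are $O(n)$.
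\end{lemma}

\begin{proof}
Let $\varphi$ be a noncontractible closed curve with the smallest number $\ell=O(n)$ of crossings with $\gamma$. As usual, we can take $\varphi$ simple. Cutting along $\varphi$ leaves an annulus, or one or two M\"obius bands.

Each piece contains an essential arc with $O(n/(\ell+1))$ crossings. This is clear if $\ell=0$. Otherwise, consider the piece itself if it is an annulus, and its annular double cover if not. Every curve separating the two boundary circles crosses $\gamma$ at least $\ell$ times. By Menger's theorem, $\gamma$ contains $\ell$ edge-disjoint paths between these circles. An arc running beside the shortest of them has $O(n/\ell)$ crossings. By the usual uncrossing, we can take the arc simple in the piece.

Closing this arc along the shorter part of $\varphi$ gives a noncontractible curve. Hence $\ell\le O(n/(\ell+1))+\ell/2$, and so $\ell^2=O(n)$.

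On the torus, use this closed curve and $\varphi$. On the Klein bottle, if $\varphi$ is two-sided and non-separating, let $\delta=\varphi$. The closed curve is then one-sided, and we let $\mu$ bound its neighborhood. Otherwise, let $\mu$ be $\varphi$ if $\varphi$ is separating, and the boundary of a neighborhood of $\varphi$ if $\varphi$ is one-sided. Form $\delta$ by joining essential arcs of the two M\"obius bands along $\mu$.
\end{proof}

\subsection{Flattening}

Call $\gamma$ \emph{flat} if every constituent either has lifts that are monotone in $y$, or is a closed strand of a thin band around a base curve. The fibers of these bands are vertical, and their transversals are pieces of the $y$-monotone constituents.

\begin{lemma}\label{L:flatten}
Suppose $\gamma$ crosses the rib at most $X$ times and the base at most $Y$ times. In model \textup{(M)}, constituents that cross the base exactly once need not be counted in $Y$. If $X$, $Y$, and $XY$ are $O(n)$, then $O(n^2)$ moves make $\gamma$ flat, and its $y$-monotone constituents then cross the base at most $Y$ times.
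\end{lemma}

\begin{proof}
Surround the base by thin bands, which initially contain only transversals, and let $A$ denote the rest of the surface. The rib cuts $A$ into rectangles containing $O(n)$ strands. By Lemma~\ref{L:disk}, we can redraw each strand with $O(1)$ local extrema of $y$. So $\gamma$ has $O(n)$ extrema in $A$. While any remain, we \emph{push} the lowest maximum as described below. If there are only minima, we first turn $A$ upside down.

\emph{Pushing.} Two legs descend from the maximum, each until it reaches a minimum or the bottom of $A$. Name them $\alpha$ and $\beta$, so that $\beta$ descends at least as far as $\alpha$. We lower a thin horizontal slab, starting at the maximum. The parts of the legs above the slab are replaced by a \emph{run} inside it. The run starts at $\beta$, winds around $A$ in one direction while rising slightly, and finally turns straight down into $\alpha$. All other strands cross the slab vertically. Let $r$ be the current number of crossings between the run and $\alpha$.

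Below the slab there are only crossings and minima, $O(n)$ in total. We pass each with $O(r+1)$ moves.
\begin{itemize}\itemsep0pt
\item A crossing that does not involve $\beta$ is lifted through the turns of the run above it, with one $\mv33$ move per turn. If it involves $\alpha$, it arrives under the end of the run. There it either lengthens the run, or cancels the run's last crossing by a $\mv20$ move.
\item A crossing that involves $\beta$ either lengthens the run, or cancels its first crossing by a $\mv20$ move, or forms an empty loop with a crossing-free run and is removed by a $\mv10$ move.
\item A minimum that involves neither leg is lifted through the run, with one $\mv20$ move per turn.
\end{itemize}
The push ends in one of four ways.
\begin{enumerate}\itemsep0pt
\item The leg $\alpha$ reaches a minimum that it does not share with $\beta$. Lift this minimum through the run, which removes all $r$ self-crossings. Then cancel it against the maximum, using at most one $\mv10$ move.
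\item The legs meet at a common minimum. After at most one $\mv10$ move, they form an erasable circle or a closed spiral. Lower the spiral to the bottom of $A$. Each crossing or minimum costs $O(r+1)$ moves: slide the spiral's vertical segment aside if necessary, then lift the obstacle through the turns. Widen the band to absorb the spiral as a closed strand.
\item The legs reach the two ends of one transversal, which can happen only in (M). Widen the band to include the slab. The constituent becomes a closed strand.
\item The legs reach two different transversals. Widen the band to include the slab. The run and the two transversals form a strand whose lift enters and leaves the lifted band on the same side. Lemma~\ref{L:sweep} moves this strand out of the band, where it becomes a spiral in $A$ with one extremum.
\end{enumerate}

\emph{Counting.} Case 4 removes two transversals, so it occurs at most $Y/2$ times, and it leaves the number of extrema unchanged. Every other case decreases that number. Hence there are $O(n)$ pushes, after which $\gamma$ is flat.

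During a push, $r$ decreases only when vertices are removed. So a push that removes $u$ vertices and ends with $r=r'$ costs $O(n(1+u+r'))$ moves, apart from the sweep in case 4. The values $u$ sum to $O(n)$. In case 1 we have $r'=0$. In cases 2 and 3, $r'$ counts self-crossings of a constituent that is never pushed again, so these values sum to $O(n)$.

In case 4, the two transversals have never moved. The path between them is homotopic to the corresponding part of the original constituent, which crosses the rib at most $X$ times. So the lifted transversals are at horizontal distance at most $X+1$. Both $r'$ and the number of laps in the sweep are therefore $O(X+1)$. These pushes contribute a further $O(nY(X+1))=O(n^2)$ moves.
\end{proof}

\subsection{Straightening}

A closed curve is \emph{straight} if its lifts are straight lines. It may traverse its image several times.

\begin{lemma}\label{L:safe}
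If $\gamma$ is homotopic in $\Sigma-p$ to a collection of straight curves, then the puncture $p$ is safe.
\end{lemma}

\begin{proof}
Displace each two-sided straight curve slightly to a generic parallel one. If it covers its image $q$ times, replace it by a thin spiral with $q-1$ self-crossings. The one-sided straight curves cover the cores of the M\"obius bands. Put them in a position that is tight within thin neighborhoods of those cores. These changes avoid $p$, and we claim that the result is tight in $\Sigma$.

Lifts with different directions cross once, and they must cross in any homotopic multicurve. Every other vertex is a crossing of lifts with the same direction, and it lies on a spiral or near a core. As in Theorem~\ref{T:bd}, lifting to the corresponding annulus or M\"obius band shows that none of these vertices can be avoided.
\end{proof}

\begin{lemma}\label{L:straighten}
Let $\rho$ be a $y$-monotone simple curve, isotopic to the rib, that crosses $\gamma$ at most $X$ times. Suppose $\gamma\cup\rho$ is flat, its $y$-monotone constituents cross the base $Y$ times, and $Y(X+Y)=O(n)$. In model \textup{(K)}, suppose also that each lift of $\gamma$ crosses each lift of $\rho$ at most once. Then $\gamma$ can be tightened by $O(n^2)$ moves.
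\end{lemma}

\begin{proof}
Choose coordinates in which $\rho$ is the rib, and then discard $\rho$. Treat the bands as infinitely thin. Each $y$-monotone lift is a graph $x=f(y)$. Put $V=X+Y$. Summed over the strands in $A$, the \emph{variation} $\sum|f(j+1)-f(j)|$ is at most $V$.

Let $\eta>0$ be small. In model (K), use an isotopy fixing $\rho$ to bring every value $f(j)$, for $j\in\Z$, within $\eta$ of $\frac12\Z$. The lifts of $\rho$ are the lines $x\in\frac14+\frac12\Z$. So by hypothesis, rounding to $\frac12\Z$ makes each sequence $f(j)$ monotone.

\emph{Step 1: Segments.} We first make every strand in $A$ a line segment. Cut $A$ into horizontal slabs with at most one vertex each, in which the strands can be straightened by isotopy. To merge two adjacent straightened slabs, move the points on their common circle linearly onto the segments joining the outer endpoints. If two lifts have the same order at both outer circles, they end in that order at the middle circle. So no $\mv02$ move occurs.

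Three lifts can form a triple point only if they cross pairwise in the merged slab. Such a triple is determined by two vertices on a common strand, so a merge involving $w$ vertices costs $O(w^2)$ moves. Merging along a balanced binary tree costs $O(n^2)$ moves in total.

\emph{Step 2: Rounds.} Let $F(u,v)$ be strictly increasing in both arguments, with values between $u$ and $v$, and compatible with $\Gamma$. A \emph{round} first moves every $f(j+\frac12)$ linearly to $F(f(j),f(j+1))$. It then moves every $f(j)$ linearly to the average of its two new neighbors. The next round does the same, with integers and half-integers exchanged. In both halves of a round, if two lifts have the same order at both neighboring levels, they end in that order at the moving level. So again no $\mv02$ move occurs. The variation never increases.

During a round, each of the $O(Y)$ segments of height $\frac12$ stays within some interval of $x$-values, and these intervals have total length $O(V)$. An interval of length $L$ has at most $2L+1$ integer translates that meet a given shorter interval. So up to translation, $O(YV)$ pairs and $O(YV^2)$ triples of segments can meet.

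Let $K$ be the total number of band strands that cross a vertical fiber. Every transversal crosses all strands of its band, so $KY=O(n)$. A swap on the base costs $O(K+1)$ moves. A transversal passes a braid vertex with one $\mv33$ move, and each braid vertex is passed $O(V)$ times in a round. So one round costs
\[
O\bigl(YV^2+YV(K+1)+nV\bigr)=O(nV)
\]
moves, and $O(Y)$ rounds cost $O(n^2)$ moves.

\emph{Step 3: The rules.} For $s\ge0$, define
\[
F_s(u,v)=
\begin{cases}
\min\{\max(u,v),\ \min(u,v)+s\} & \text{in (T) and (M)},\\
\operatorname{median}(u-s,\ v,\ u+s) & \text{in (K)}.
\end{cases}
\]
Both rules commute with translations. The first is symmetric in $u$ and $v$, and the second is odd, so each is compatible with its groups $\Gamma$. Both are weakly increasing and lie between $u$ and $v$. Both preserve monotone sequences and arithmetic progressions.

We first analyze an ideal process that applies these rules exactly, starting in (K) from the rounded sequences. Each sequence satisfies $f(j+p)=f(j)+q$ for some $p$ and $q$, and the periods $p$ sum to at most $2Y$ over the constituents. In (T) and (M), begin with $2Y$ rounds of $F_0=\min$. The minimum over a sliding window of at least $p$ terms is monotone, so now all sequences are monotone in every model.

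Next, for each constituent in turn, apply $p$ rounds of $F_s$, where $s=|q|/p$. By symmetry, assume that $f$ is nondecreasing. The sequence $z(j)=f(j)-sj$ has period $p$, and
\[
F_s(f(j),f(j+1))=\min\{f(j+1),\,f(j)+s\}=s(j+1)+\min\{z(j),\,z(j+1)\}.
\]
After $p$ rounds, $z$ is constant, so the constituent is straight, and it remains straight afterward. Thus $O(Y)$ ideal rounds straighten every $y$-monotone constituent.

The actual process uses the strictly increasing rules $(1-\eta)F_s(u,v)+\eta(u+v)/2$, with generic perturbations much smaller than $\eta$. Its result converges to the ideal result as $\eta\to0$. Choose a puncture away from the ideal curves and the base. If $\eta$ is small and the bands are thin, Lemma~\ref{L:safe} shows that this puncture is safe. Theorem~\ref{T:bd} completes the proof.
\end{proof}

\subsection{Main Algorithm}

\begin{theorem}\label{T:flat}
On the torus or the Klein bottle, $\gamma$ can be tightened by $O(n^2)$ moves.
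\end{theorem}

\begin{proof}
On the torus, use the curves from Lemma~\ref{L:frame} with $Y$ and $X$ crossings as the base and the rib. Add a parallel copy $\rho$ of the rib to $\gamma$. Lemma~\ref{L:flatten} makes $\gamma\cup\rho$ flat. The curve $\rho$ stays simple and gains no crossings, so Lemma~\ref{L:straighten} applies.

On the Klein bottle, take $\delta$, $\mu$, $d$, and $m$ from Lemma~\ref{L:frame}. Choose cores $c$ and $c'$ of the two M\"obius bands bounded by $\mu$, each crossing $\delta$ once and $\gamma$ only $O(n)$ times. Temporarily puncture the surface at a point of $\mu$, and tighten $\gamma\cup\delta\cup c\cup c'$ there by Theorem~\ref{T:bd}. The three auxiliary curves remain simple and keep their mutual crossing numbers, and $\delta$ still crosses $\gamma$ at most $d$ times.

Each pair of constituents now crosses minimally in the punctured surface. Any arc or closed curve in a M\"obius band is homotopic within that band, fixing its endpoints, to one that crosses the core at most once. So a constituent that originally crossed $\mu$ exactly $j>0$ times now crosses $c\cup c'$ at most $j$ times. Every other constituent crosses $c\cup c'$ at most once.

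Fill in the puncture, and use model (M), with base $c\cup c'$ and with rib parallel to $\delta$. Lemma~\ref{L:flatten} applies to $\gamma\cup\delta$, with $X=d$ and $Y=m+2$. If $m\le d$, then Lemma~\ref{L:straighten} with $\rho=\delta$ finishes the proof.

If $m>d$, let $\mu'$ be the horizontal circle $y=\frac12$. It crosses $\delta$ twice and $\gamma$ at most $m$ times. Each lift of $\gamma$ crosses each lift of $\mu'$ at most once, and later moves preserve this property. Switch to model (K), with base $\delta$ and with rib parallel to $\mu'$. Apply Lemma~\ref{L:flatten} to $\gamma\cup\mu'$, with $X=m$ and $Y=d+2$. Then apply Lemma~\ref{L:straighten} with $\rho=\mu'$.
\end{proof}

Theorems~\ref{T:bd}, \ref{T:hyp}, and~\ref{T:flat}, together with the cases of the sphere and the projective plane, cover all compact surfaces. None of the constants depends on the surface, so Theorem~\ref{T:main} follows.

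It remains natural to ask whether $O(n^2)$ facial electrical transformations also suffice to reduce a graph on any surface as far as possible.

\end{document}
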